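\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Zmax}{\Int_{\max}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\minlex}{\operatorname{min^{lex}}}
\newcommand{\maxlex}{\operatorname{max^{lex}}}

\title{Controlled invariants of max-plus linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The maximal controlled invariant of a max-plus linear system is the set
of initial states from which a controller can satisfy a given max-plus
linear specification forever. Katz computed this set for specifications
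of finite volume, and Zorzenon and Raisch computed it for fully actuated
systems under difference constraints. This paper computes it for all
systems and all finitely generated specifications with integer
coefficients: the set is effectively definable in Presburger arithmetic.
Rational coefficients and real states reduce to this case. The result
follows from a theorem on the iteration of relations, which extends that
of Comon and Jurski from difference constraints to arbitrary max-plus
linear inequalities.
\end{abstract}

\section{Introduction}

Max-plus linear systems~\cite{BCOQ92} are a standard model of timed
processes that synchronise, such as production lines and railway
networks. The $k$-th state of such a system lists the times at which its
events occur for the $k$-th time. An event waits for the last of its
prerequisites, and a controller may delay some of the events further.
The resulting recurrence is linear if maximum is read as addition and
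addition as multiplication.

The basic \emph{control problem} asks from which initial states the
controller can keep the system inside a given specification. These
states form the \emph{maximal controlled invariant}. Over a field it is
computed by a descending iteration which stops for reasons of dimension,
and it underlies the geometric approach to linear control~\cite{Won85}.
Cohen, Gaubert and Quadrat~\cite{CGQ99} called for a geometric theory of
max-plus systems. There, however, the iteration need not stop, and the
invariant need not be finitely generated. Gaubert and Katz~\cite{GK04}
introduced \emph{rational} semimodules, which can be described in
Presburger arithmetic, and proved that reachable and observable spaces
are rational. Katz~\cite{Kat07} proved that the iteration stops if the
specification has finite volume, i.e., finitely many elements up to
addition of a scalar. Zorzenon and Raisch~\cite{ZR25} recently solved
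the case in which every event has its own input and the specification
consists of difference constraints. They describe the general problem as
open.

A related question arises in \emph{program verification}. Comon and
Jurski~\cite{CJ98} proved that the transitive closure of a relation
given by difference constraints is definable in Presburger arithmetic.
This was extended to octagonal constraints~\cite{BGI09}, and to the set
of states from which such a loop can run forever~\cite{BIK14}. Max-plus
inequalities are also used in program analysis~\cite{AGG08}, because
they express disjunctions such as $z \leq \max(x,y)$. We know of no
corresponding theorem for them.

\paragraph{Our contribution.}
We prove that the maximal controlled invariant inside any finitely
generated specification is a rational semimodule, and that a formula for
it can be computed. Consequently one can compute a feedback law, decide
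whether the descending iteration stops, and decide whether the invariant
is finitely generated. The hypothesis cannot be relaxed to rationality
of the specification. We derive these results from a more general one:
for every relation given by max-plus linear inequalities, the transitive
closure and the set of states with an infinite run are effectively
definable in Presburger arithmetic.

The method comes from the work of Jurdzi\'nski and Trivedi on
reachability-time games~\cite{JT07}. They characterise values by
lexicographic \emph{optimality equations} for a pair $(T,D)$, where $T$
is the value and $D$ counts the moves to the target, and they show that
the solution is a \emph{simple function} on each of finitely many
regions. We turn a run of a max-plus system into a solution of equations
of the same form. No partition into regions is available in advance,
because the points at which the solution bends depend on the first and
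last states of the run. Our main technical result bounds the number of
pieces independently of those states and of the length of the run. The
component $D$ supplies the comparison principle on which the proof rests.

\paragraph{Related and future work.}
The translation of max-plus inequalities into games is
known~\cite{MSS04,AGG12}, and unfolding a relation into a periodic graph
is the starting point of~\cite{CJ98}, where only one player has choices.
Our games can be viewed as one-counter games with weights. For fixed
boundary values, closely related semilinearity theorems are known for
simulation of one-counter nets~\cite{JMS99} and for one-counter energy
games~\cite{AAH14}. We need a description which is uniform in the
boundary values. Our bound on the number of pieces has an analogue for
one-clock priced timed games~\cite{BLMR06,HIM13}, where the parameter is
continuous and, between resets, moves in one direction only.

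The bounds that our proof gives are computable but not elementary, so
the algorithm is not a practical one. We leave open the exact
complexity, and also the case of irrational coefficients.

\section{Max-plus systems and tropical relations}
\label{section:systems}

Let $\Zmax = \Int \cup \{-\infty\}$. For integers $a$ and $b$, we write
$[a,b]$ for the set of integers between them. The entrywise maximum of
two vectors is written $x \oplus y$, and matrices act by
$(Ax)_i = \max_j (A_{ij} + x_j)$. A \emph{semimodule} is a non-empty
subset of $\Zmax^n$ closed under $\oplus$ and under adding a scalar from
$\Zmax$ to all entries. It is \emph{finitely generated} if it is the set
of all vectors $Gv$, for some matrix~$G$.

We encode an integer $a$ by the pair $(1,a)$, and $-\infty$ by $(0,0)$.
A set is \emph{definable} if its encoding is defined by a formula of
Presburger arithmetic, the decidable first-order theory of
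$(\Int,+,\leq,0,1)$. It is \emph{effectively definable} if such a
formula can be computed. The definable semimodules are the rational
semimodules of~\cite{GK04}.

\paragraph{Controlled invariants.}
A \emph{max-plus linear system} is given by matrices $A$ and $B$ over
$\Zmax$. Its trajectories satisfy
\[
  x(k+1) = A\,x(k) \oplus B\,u(k),
\]
where the inputs $u(k)$ are arbitrary vectors over $\Zmax$. A
\emph{specification} is a semimodule $\Kk \subseteq \Zmax^n$. A
semimodule $\Xx$ is \emph{controlled invariant} if for every $x \in \Xx$
there is an input $u$ with $Ax \oplus Bu \in \Xx$.

Let $\Kk^*$ be the set of initial states of infinite trajectories that
stay in $\Kk$. Trajectories are closed under $\oplus$ and under adding
scalars, so $\Kk^*$ is a semimodule, and it is clearly the largest
controlled invariant contained in~$\Kk$. Let $\Kk_r$ be the set of
initial states of trajectories with $x(0), \dots, x(r) \in \Kk$. The
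sequence $\Kk_0 \supseteq \Kk_1 \supseteq \cdots$ is the descending
iteration mentioned above.

\begin{theorem}[Computability of the maximal controlled invariant]
\label{theorem:invariant}
For every max-plus linear system and every finitely generated
specification $\Kk$, the sets $\Kk^*$ and $\{(x,r) : x \in \Kk_r\}$ are
effectively definable.
\end{theorem}

For example, take no inputs, let one step send $(x_1,x_2,x_3)$ to
$(x_1+1,x_2-1,x_3)$, and let $\Kk$ be given by
$x_3 \leq \max(x_1,x_2)$. Then $x \in \Kk^*$ if and only if
$x_3 \leq \max(x_1+k, x_2-k)$ for all $k \geq 0$, that is,
\[
  x_3 \leq \max\big(x_1, \lceil (x_1+x_2)/2 \rceil\big).
\]
This semimodule is not finitely generated (see the proof of
Corollary~\ref{corollary:decisions}). Thus the answer cannot in general
be a list of generators.

\paragraph{Tropical relations.}
A relation $R \subseteq \Zmax^n \times \Zmax^n$ is \emph{tropical} if it
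is the set of solutions $z = (x,y)$ of finitely many inequalities
$\max_j (a_j + z_j) \leq \max_j (b_j + z_j)$ with coefficients in
$\Zmax$. Each such inequality is a conjunction of \emph{atoms}
\[
  z_i \leq \max(w_1 + z_{j_1}, \dots, w_t + z_{j_t}),
  \qquad t \geq 0, \quad w_1, \dots, w_t \in \Int.
\]
We call $z_i$ the \emph{head} of the atom, and the arguments of the
maximum its \emph{terms}. Difference constraints are the atoms with one
term. A \emph{chain} of length $L$ is a sequence $x(0), \dots, x(L)$ in
which consecutive vectors are related by~$R$. We write $R^L(x,y)$ if
there is a chain of length $L$ from $x$ to $y$, and $R^\omega$ for the
set of vectors that start an infinite chain.

\begin{theorem}[Iteration of tropical relations]
\label{theorem:iteration}
For every tropical relation $R$, the sets $\{(x,y,L) : R^L(x,y)\}$ and
$R^\omega$ are effectively definable. The same holds if all entries of
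chains are required to be finite.
\end{theorem}

Both theorems are proved in Section~\ref{section:computability}, from
Theorems~\ref{theorem:reduction} and~\ref{theorem:simple}.

\section{Strip games}
\label{section:strip}

\paragraph{Strip games and optimality equations $\Opt(\Gamma,I)$.}
A \emph{game graph} $\Gamma$ has a finite set $Q$ of \emph{states}, each
owned by player Min or player Max, and a finite set of \emph{edges}
$(q,w,d,q')$ with \emph{weight} $w \in \Int$ and \emph{shift}
$d \in \{-1,0,1\}$. For an interval $I = [a,b]$, the \emph{positions} of
the strip game on $I$ are the pairs $s = (q,k) \in Q \times I$, and $k$
is the \emph{level} of~$s$. The positions at levels $a$ and $b$ form the
\emph{boundary}, and the others are \emph{inner}. An edge $(q,w,d,q')$
gives a \emph{move} $(q,k) \xrightarrow{w} (q',k+d)$ from each inner
position with state~$q$. One should think of Min as having to reach the
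boundary, paying the weights of the moves and a terminal price.

Let $T : Q \times I \to \Int$ and $D : Q \times I \to \Nat$.
Following~\cite{JT07}, we write $(T,D) \models \Opt(\Gamma,I)$ if for
every inner position $s$,
\[
  \big(T(s),D(s)\big) =
  \begin{cases}
    \minlex \big\{(w + T(s'), 1 + D(s')) : s \xrightarrow{w} s'\big\}
      & \text{if Min owns $s$,} \\[2pt]
    \maxlex \big\{(w + T(s'), 1 + D(s')) : s \xrightarrow{w} s'\big\}
      & \text{if Max owns $s$.}
  \end{cases}
\]
Nothing is required on the boundary. We call $T$ a \emph{value function}
of $\Gamma$ on $I$ if such a $D$ exists. A move $s \xrightarrow{w} s'$
is \emph{tight} for $T$ if $T(s) = w + T(s')$. Every inner position has
a tight move that decreases $D$, and all tight moves of Max
decrease~$D$.

A set $C \subseteq Q$ is \emph{closed} on a subinterval $J$ if no tight
move between positions of $Q \times J$ leads from a state in $C$ to a
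state outside~$C$.

\begin{proposition}[Restriction]
\label{proposition:restriction}
Translates of a value function along the levels, and its restrictions to
subintervals, are value functions. If $C$ is closed on $J$, then the
restriction to $C \times J$ is a value function of the subgraph induced
by~$C$.
\end{proposition}

\begin{lemma}[Comparison]
\label{lemma:comparison}
Let $T$ and $T'$ be value functions of $\Gamma$ on $I$. From every
position at which $T'-T$ is maximal, there is a path to the boundary
whose moves are tight for $T$ and along which $T'-T$ is constant. In
particular, the maximum and the minimum of $T'-T$ are attained on the
boundary.
\end{lemma}

\begin{proof}
Let $(T,D) \models \Opt(\Gamma,I)$, and let $T'-T$ be maximal at an
inner position~$s$. If Min owns $s$, take a move $s \xrightarrow{w} s'$
that is tight for $T$ and decreases~$D$. Since $T'(s) \leq w + T'(s')$,
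the difference is maximal at $s'$ too. If Max owns $s$, take a move that
is tight for~$T'$. Since $T(s) \geq w + T(s')$, we get
$(T'-T)(s') \geq (T'-T)(s)$. By maximality this is an equality, so the
move is tight for $T$ and decreases~$D$. Induction on $D(s)$ gives the
path. For the minimum, exchange $T$ and~$T'$.
\end{proof}

We write $\Delta_p T(q,k) = T(q,k+p) - T(q,k)$. Comparing $T$ with its
translate gives the following.

\begin{corollary}[Maximum principle]
\label{corollary:maximum}
If $T$ is a value function on an interval containing $[k,k'+p]$, where
$k \leq k'$, then the maximum and the minimum of $\Delta_p T$ on
$Q \times [k,k']$ are attained at levels in $\{k,k'\}$.
\end{corollary}

A function $T : Q \times I \to \Int$ is a \emph{subsolution} if
$T(s) \leq w + T(s')$ holds for every move from each inner position of
Min, and for some move from each inner position of Max.

\begin{lemma}[Value functions from subsolutions]
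\label{lemma:greatest}
Suppose that the set of subsolutions with given boundary values is
non-empty and bounded above. Then it has a greatest element, which is a
value function.
\end{lemma}

\paragraph{Simple functions.}
Let $P \geq 1$. A \emph{thread} modulo $P$ is the set of positions with
a given state and with levels in a given residue class modulo~$P$. A
function $T$ is \emph{$P$-affine} on an interval $J$ if, on the part of
each thread that lies in $Q \times J$, it is an affine function of the
level. It is \emph{$(m,P)$-simple} if $I$ is a union of at most $m$
intervals $J$ such that $T$ is $P$-affine on $J$, and
$|\Delta_P T(q,k)| \leq m$ whenever $k, k+P \in J$. By shrinking the
intervals we may always make them disjoint.

Three facts are immediate. An $(m,P)$-simple function is
$(jm,jP)$-simple for all $j \geq 1$. Every function on at most $m$
levels is $(m,P)$-simple. If $Q = C \cup C'$ and the restrictions of $T$
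to $C$ and to $C'$ are $(m,P)$-simple, then $T$ is $(2m,P)$-simple.

\paragraph{Chains from value functions.}
To a tropical relation $R$, given by atoms, we associate a game graph
$\Gamma_R$. Player Min owns the states $1, \dots, n$, $\top$ and $\bot$.
Player Max owns one state $\alpha$ for each atom. The edges are as
follows.
\begin{itemize}
\item If $\alpha$ has head $x_i$, there is an edge $(i,0,0,\alpha)$.
  Each term $w + x_j$ of $\alpha$ gives an edge $(\alpha,w,0,j)$, and
  each term $w + y_j$ gives an edge $(\alpha,w,1,j)$.
\item If $\alpha$ has head $y_i$, there is an edge $(i,0,0,\alpha)$.
  Each term $w + x_j$ of $\alpha$ gives an edge $(\alpha,w,-1,j)$, and
  each term $w + y_j$ gives an edge $(\alpha,w,0,j)$.
\item There are edges $(i,0,0,\top)$ and $(\alpha,0,0,\bot)$ for all $i$
  and $\alpha$, and loops $(\top,0,-1,\top)$ and $(\bot,0,-1,\bot)$.
\end{itemize}
The states $\top$ and $\bot$ provide a ceiling and a floor, which keep
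all values finite. For a function $T$ on $[0,L]$ and an integer $\zeta$,
the \emph{truncation} of $T$ at $\zeta$ is the sequence
$x'(0), \dots, x'(L)$ in which $x'_i(k) = T(i,k)$ if $T(i,k) > \zeta$,
and $x'_i(k) = -\infty$ otherwise.

\begin{theorem}[Reduction to strip games]
\label{theorem:reduction}
If $R^L(x,y)$, then some truncation of some value function of $\Gamma_R$
on $[0,L]$ is a chain from $x$ to~$y$.
\end{theorem}

\begin{proof}
Take a chain $x(0), \dots, x(L)$ from $x$ to~$y$. Let $M \geq 0$ bound
the absolute values of its finite entries, let $W \geq 1$ bound those of
the weights, and let $M' = M + (n(L+1)+1)W$. Define
\[
  T_0(i,k) = \max(x_i(k),-M'), \qquad
  T_0(\top,k) = M, \qquad T_0(\bot,k) = -M'.
\]
At an inner position $(\alpha,k)$, let $T_0$ be the maximum of
$w + T_0(s')$ over the moves from it, and on the boundary let
$T_0(\alpha,k) = 0$. As the chain satisfies the atoms, $T_0$ is a
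subsolution. A subsolution with the same boundary values is at most $M$
at $\top$ and at each $i$, at most $-M'$ at $\bot$, and at most $M+W$ at
each~$\alpha$. By Lemma~\ref{lemma:greatest}, there is a value function
$T \geq T_0$ with these boundary values, and $T(\bot,k) = -M'$ for
all~$k$.

There are at most $n(L+1)$ numbers $T(i,k)$. Hence $[-M',-M-1]$ contains
an interval $[\zeta-W+1,\zeta]$ that avoids all of them. Let $x'$ be the
truncation of $T$ at~$\zeta$. Then $x'(k) \geq x(k)$ for all $k$, with
equality for $k \in \{0,L\}$.

It remains to check each instance of an atom $\alpha$, say with head
$x'_i(k)$. If $k \in \{0,L\}$, then the head is as in the original chain
and the terms have not decreased. If $x'_i(k) = -\infty$, there is
nothing to check. Otherwise
$\zeta < T(i,k) \leq T(\alpha,k) = w + T(s')$ for some move from
$(\alpha,k)$. This move does not lead to $\bot$, since
$-M' \leq \zeta$, so it corresponds to a term of~$\alpha$. We have
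$T(s') \geq \zeta - W + 1$, and hence $T(s') > \zeta$ by the choice
of~$\zeta$. This term therefore survives the truncation, and the atom
holds.
\end{proof}

\section{Solving optimality equations by simple functions}
\label{section:simple}

A class of functions is \emph{tame} if there are $m$ and $P$ such that
all its members are $(m,P)$-simple. The aim of this section is to show
that the value functions of a game graph form a tame class. Here
\emph{bounded} means bounded by a number computable from the parameters
of the class under discussion, and each proof of tameness computes $m$
and $P$ from those parameters. To prove tameness, it suffices to cover
the levels of each member by boundedly many intervals, each of which
either has bounded length or carries a function from one of a fixed
finite list of tame classes.

Throughout the section, $n$ bounds the number of states, and $W \geq 1$
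bounds the absolute values of the weights. For $\kappa \geq 1$, let
$\Vv(n,W,\kappa)$ be the class of value functions $T$ of all such
graphs, on all intervals, that satisfy $|\Delta_1 T| \leq \kappa$. We
treat this class first.

\paragraph{Functions of bounded spread.}
The \emph{spread} of $T$ at level $k$ is
$\max_q T(q,k) - \min_q T(q,k)$.

\begin{lemma}[Bounded spread]
\label{lemma:spread}
For every $S \in \Nat$, the members of $\Vv(n,W,\kappa)$ whose spread is
at most $S$ at all levels form a tame class.
\end{lemma}

\begin{proof}
Let $H = (S+1)^n$. Say that level $k$ has \emph{type} $(p,\gamma)$ if
$1 \leq p \leq H$, $k+p \in I$, and $\Delta_p T(q,k) = \gamma$ for
all~$q$. Then $|\gamma| \leq \kappa H$, so the number of types is
bounded. Up to adding a scalar, the vector $T(\cdot,k)$ takes at most
$H$ values. Hence among any $H+1$ consecutive levels there is one that
has a type.

If $k$ and $k'$ are the first and the last level of type $(p,\gamma)$,
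then $\Delta_p T = \gamma$ on $Q \times [k,k']$ by
Corollary~\ref{corollary:maximum}. So $T$ is $p$-affine, and hence
$H!$-affine, on $[k,k']$. These intervals, one for each type that
occurs, cover all levels that have a type. Their complement consists of
boundedly many intervals of at most $H$ levels each.
\end{proof}

\paragraph{Heights, walls and plateaus.}
When the spread is large, we want to separate the states into two closed
sets and use induction. The difficulty is that the order of the values
$T(q,k)$ may keep changing. We overcome it by looking at the steepest
slope. A line of that slope can be crossed in one direction only, and we
shall see that a long segment of that slope must lie close to one of
$2n$ lines determined by the boundary.

Fix $P \geq 1$ and an integer $\mu$ with $|\mu| \leq \kappa P$. Let
$T \in \Vv(n,W,\kappa)$ be a function on $[a,b]$ with
$\Delta_P T \leq \mu$ wherever $\Delta_P T$ is defined. The
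\emph{height} of a position is the integer
\[
  U(q,k) = P \cdot T(q,k) - \mu k.
\]
Heights do not increase along any of the at most $nP$ threads
modulo~$P$. A position $(q,k)$ \emph{drops} if $k+P \leq b$ and
$U(q,k+P) < U(q,k)$, that is, if $\Delta_P T(q,k) < \mu$. Put
\[
  c = P(W + 2\kappa), \qquad g = (nP+1)c.
\]
The height changes by at most $c$ along a tight move, and by at most $c$
from $(q,k)$ to $(q,k+1)$.

A \emph{wall} on an interval $J$ is a set of $c$ consecutive integers
none of which is the height of a position in $Q \times J$. Each state
stays on one side of a wall throughout $J$, and no tight move within
$Q \times J$ crosses it. Hence the states lying between two walls form a
set that is closed on $J$, and so do the remaining states.

Let $Z$ be a finite set of integers. A thread drops at most once from
each height, so at most $nP|Z|$ positions with height in $Z$ drop.
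Cutting $[a,b]$ after the level of each of them partitions it into at
most $nP|Z|+1$ intervals, which we call \emph{$Z$-stretches}.

\begin{proposition}[Existence of walls]
\label{proposition:walls}
Every set of $g$ consecutive integers contained in $Z$ includes a wall
on each $Z$-stretch.
\end{proposition}

\begin{proof}
Once a thread has a height in $Z$, it keeps that height until the end of
the stretch. So at most $nP$ elements of $Z$ occur as heights on the
stretch, and one of $nP+1$ disjoint blocks of $c$ integers avoids them.
\end{proof}

For a positive multiple $N$ of $P$, a position $(q,k)$ is an
\emph{$N$-plateau} if $k+N \leq b$ and $U(q,k+N) = U(q,k)$. Its thread
then has constant height from level $k$ to level $k+N$.

\begin{lemma}[Plateaus come from the boundary]
\label{lemma:plateau}
There are $h$ and $N$, computable from $n$, $W$, $\kappa$ and $P$, such
that the height of every $N$-plateau is within $h$ of the height of a
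boundary position.
\end{lemma}

\begin{proof}
Let
\[
  \sigma = 2gnP+1, \quad h = c\sigma nP, \quad
  \nu = nP(2h+2g+1), \quad N = P(\nu+\sigma).
\]
Take an $N$-plateau of height $z$, and let $Y = [z-h,z+h]$. We first
show that \emph{at most $\sigma nP$ elements of $Y$ are heights of
$N$-plateaus}.

Let $Z$ consist of the $g$ integers just below $Y$ and the $g$ integers
just above it. There are at most $\sigma$ $Z$-stretches. Call a level
$k$ \emph{quiet} if $k$ and $k+P$ lie in the same stretch and no
position at level $k$ with height in $Y \cup Z$ drops. If $(q,k)$ is an
$N$-plateau, consider the $\nu+\sigma$ levels $k, k+P, \dots, k+N-P$. At
most $\nu$ of them carry a dropping position with height in $Y \cup Z$,
and at most $\sigma-1$ of them are in a different stretch from the level
$P$ higher. So one of them is quiet. Thus the height of each $N$-plateau
is the height of some position at a quiet level.

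Fix a stretch $J$. By Proposition~\ref{proposition:walls}, each half of
$Z$ includes a wall on~$J$. The set $C$ of states between these walls is
closed on~$J$. Its heights on $J$ lie in $Y \cup Z$, and it contains
every state that has a height in $Y$ on~$J$. If $k < k'$ are quiet
levels of $J$, then $\Delta_P T = \mu$ on $C \times \{k,k'\}$. By
Proposition~\ref{proposition:restriction} and
Corollary~\ref{corollary:maximum}, applied to $C \times J$, we get
$\Delta_P T = \mu$ on $C \times [k,k']$. So a thread whose state is in
$C$ has the same height at all its quiet levels in~$J$. Each pair of a
stretch and a thread therefore accounts for at most one height of an
$N$-plateau in $Y$, which proves the claim.

Now compare $T$ with its translate by $N$ on $[a,b-N]$. Their difference
$\Delta_N T$ is at most $\mu N/P$, with equality exactly at the
$N$-plateaus. Lemma~\ref{lemma:comparison} gives a path of tight moves,
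consisting of $N$-plateaus, from the given plateau to level $a$ or
$b-N$. The height changes by at most $c$ in each move. If it left $Y$,
the path would first visit more than $h/c = \sigma nP$ different heights
in $Y$, contrary to the claim. So the last position of the path has its
height in~$Y$. Either that position is at level $a$, or it is a plateau
at level $b-N$ and has the same height as a position at level~$b$.
\end{proof}

\paragraph{Induction on the number of states and on the slope.}

\begin{lemma}[Bounded increments]
\label{lemma:lipschitz-tame}
The class $\Vv(n,W,\kappa)$ is tame.
\end{lemma}

\begin{proof}
We use induction on~$n$. For $n = 1$, apply Lemma~\ref{lemma:spread}
with $S = 0$. Let $n > 1$, and let all members of $\Vv(n-1,W,\kappa)$ be
$(m,P)$-simple. Say that $T \in \Vv(n,W,\kappa)$ \emph{splits} on $J$ if
its states can be partitioned into two non-empty sets that are both
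closed on~$J$. In that case $T$ is $(2m,P)$-simple on $J$, by
Proposition~\ref{proposition:restriction}.

Let $\Vv_\mu$ consist of the members of $\Vv(n,W,\kappa)$ with
$\Delta_P T \leq \mu$ wherever it is defined. The class
$\Vv_{\kappa P}$ is all of $\Vv(n,W,\kappa)$. The members of
$\Vv_{-\kappa P-1}$ have at most $P$ levels, so that class is tame. It
is therefore enough to show, for $|\mu| \leq \kappa P$, that $\Vv_\mu$
is tame if $\Vv_{\mu-1}$ is.

Let $T \in \Vv_\mu$, and take $h$ and $N$ from
Lemma~\ref{lemma:plateau}. Let $Z$ be the set of integers within $h+g$
of the height of a boundary position. Since
$|Z| \leq 2n(2h+2g+1)$, the number of $Z$-stretches is bounded, and we
may consider each stretch $J$ separately.

\emph{Case 1: some height on $J$ is within $h$ of the height $v$ of a
boundary position.} Each of the sets $[v-h-g,v-h-1]$ and $[v+h+1,v+h+g]$
includes a wall on $J$, and the set $C$ of states between these walls is
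non-empty. If $C \neq Q$, then $T$ splits on~$J$. If $C = Q$, then the
spread of $T$ on $J$ is at most $2(h+g)$, and Lemma~\ref{lemma:spread}
applies.

\emph{Case 2: there is no such height.} By Lemma~\ref{lemma:plateau}, no
position in $Q \times J$ is an $N$-plateau. Put
\[
  \Lambda = 2m(N+1), \qquad S = n(W + 2\kappa\Lambda).
\]
Suppose that $J' \subseteq J$ is an interval of $\Lambda$ levels, one of
which has spread greater than~$S$. At that level, two consecutive values
in sorted order differ by more than $W + 2\kappa\Lambda$. Within $J'$,
the value of each state stays within $\kappa\Lambda$ of its value at
that level. So all values of the states above this gap exceed all values
of the states below it by more than $W$, and $T$ splits on~$J'$. Hence
$T$ is $P$-affine on some interval $[k,k+N] \subseteq J'$. If
$\Delta_P T(q,k) = \mu$ held for some $q$, then $(q,k)$ would be an
$N$-plateau. We conclude that $J'$ contains a level $k$ at which
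$\Delta_P T(q,k) \leq \mu-1$ for all~$q$. Call such a level \emph{slow}.

If the spread is at most $S$ throughout $J$, apply
Lemma~\ref{lemma:spread}. Otherwise let $k_1$ and $k_2$ be the first and
the last level of $J$ with spread greater than~$S$.
Lemma~\ref{lemma:spread} applies to the parts of $J$ before $k_1$ and
after~$k_2$. If $k_2 - k_1 < 2\Lambda$, the remaining part has bounded
length. If not, there are slow levels $k_1' \in [k_1,k_1+\Lambda-1]$ and
$k_2' \in [k_2-\Lambda+1,k_2]$. By Corollary~\ref{corollary:maximum},
the restriction of $T$ to $[k_1',k_2']$ belongs to $\Vv_{\mu-1}$. At
most $2\Lambda$ levels of $[k_1,k_2]$ lie outside that interval.
\end{proof}

\paragraph{Arbitrary value functions.}
The increments of a value function need not be bounded: large gaps
between boundary values may persist as oscillations. The next lemma
shows that these oscillations are periodic up to a bounded error.

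\begin{lemma}[Bounded increments along a period]
\label{lemma:period}
Let $H = (2n)^{2n}$ and $\kappa = 2nW(H+1)$. For every value function
$T$ on $[a,b]$ with $b-a \geq 2H$, there is $p \in [1,H]$ such that
$|\Delta_p T| \leq \kappa$ on $Q \times [a+H,b-H]$.
\end{lemma}

\begin{proof}
From each position in $Q \times [a,a+H]$, follow tight moves that
decrease $D$ until level $a$ or $a+H$ is reached, and call the position
reached its \emph{exit}. There are at most $2n$ exits. No position is
repeated on the way, so the value of a position differs from that of its
exit by at most $nW(H+1) = \kappa/2$. Define exits in the same way for
the window $[b-H,b]$.

For $j \in [0,H]$, list the exits of the positions at level $a+j$ in the
first window and at level $b-H+j$ in the second. There are at most $H$
possible lists, so some $j < j'$ have the same list. For $p = j'-j$, we
get $|\Delta_p T| \leq \kappa$ at levels $a+j$ and $b-H+j$.
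Corollary~\ref{corollary:maximum} extends the bound to all levels in
between.
\end{proof}

\begin{theorem}[Value functions are simple]
\label{theorem:simple}
Given a game graph $\Gamma$, one can compute $m$ and $P$ such that every
value function of $\Gamma$, on every interval, is $(m,P)$-simple.
\end{theorem}

\begin{proof}
Let $T$ be a value function on $[a,b]$, and let $H$ and $\kappa$ be as
in Lemma~\ref{lemma:period}. We may assume that $b-a \geq 4H$. Take $p$
from that lemma, and group the levels into blocks of~$p$. Formally, let
$\Gamma_p$ have states $(q,r)$ with $0 \leq r < p$, owned by the owner
of~$q$. For each edge $(q,w,d,q')$ and each $r$, it has the edge
$((q,r),w,d',(q',r'))$, where $r+d = pd'+r'$ and $0 \leq r' < p$. Define
\[
  T_p((q,r),k) = T(q,pk+r)
\]
for those $k$ with $[pk,pk+p-1] \subseteq [a+H,b-H]$. Regrouping $D$ in
the same way shows that $T_p$ is a value function of $\Gamma_p$, and so
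$T_p \in \Vv(nH,W,\kappa)$. By Lemma~\ref{lemma:lipschitz-tame}, it is
$(m',P')$-simple for bounded $m'$ and~$P'$. The threads of $T_p$ modulo
$P'$ are the threads of $T$ modulo $pP'$. Hence $T$ is
$(m',pP')$-simple on the union of the blocks, which omits at most $4H$
levels. As $p \leq H$, the theorem follows.
\end{proof}

\section{Computability}
\label{section:computability}

To pass from finite to infinite chains we use the elimination of Ramsey
quantifiers, in the following form.

\begin{theorem}[Bergstr\"a\ss er, Ganardi, Lin and Zetzsche~\cite{BGLZ24}]
\label{theorem:ramsey}
Let $\varphi(y,y',x)$ be a Presburger formula, where $y$ and $y'$ are
tuples of the same length. The set of tuples $x$ for which there is an
infinite sequence of distinct tuples $y_1, y_2, \dots$ with
$\varphi(y_i,y_j,x)$ for all $i < j$ is effectively definable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:iteration}]
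Compute $m$ and $P$ for $\Gamma_R$ by Theorem~\ref{theorem:simple}. An
$(m,P)$-simple function on $[0,L]$ is described by a fixed number of
integers. These are the endpoints of a partition of $[0,L]$ into at most
$m$ intervals and, for each interval, state $q$ and residue $r$,
integers $e$ and $\gamma$ with $|\gamma| \leq m$ such that
$T(q,Pj+r) = e + \gamma j$ on that interval. Since $\gamma$ ranges over
a finite set, the graph of $T$ is definable from these integers.

We can therefore write a formula $\psi(x,y,L)$ saying that there are
such a description and an integer $\zeta$ for which the truncation $x'$
at $\zeta$ satisfies $x'(0) = x$, $x'(L) = y$, and $R(x'(k),x'(k+1))$
for all $k \in [0,L-1]$. Clearly $\psi(x,y,L)$ implies $R^L(x,y)$. The
converse holds by Theorems~\ref{theorem:reduction}
and~\ref{theorem:simple}.

For chains with finite entries, add a coordinate $0$ and the constraints
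$x_0 = y_0$, $x_0 \leq x_i$ and $y_0 \leq y_i$ for all~$i$. A chain of
finite positive length has only finite entries if and only if it extends
to a chain of the new relation in which coordinate $0$ is finite. Chains
of length $0$ are trivial to describe.

In either version, apply Theorem~\ref{theorem:ramsey} to the formula
\[
  \varphi\big((y,k),(y',k'),x\big) \;\equiv\;
  0 \leq k < k' \,\wedge\, R^k(x,y) \,\wedge\, R^{k'-k}(y,y').
\]
An infinite chain from $x$ gives the sequence of pairs $(x(k),k)$.
Conversely, a sequence as in Theorem~\ref{theorem:ramsey} gives finite
chains of positive length whose concatenation is an infinite chain
from~$x$. So $R^\omega$ is effectively definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:invariant}]
Let $\Kk$ be the set of vectors $Gv$. Relate $(x,u,v)$ to $(x',u',v')$
if $x = Gv$ and $x' = Ax \oplus Bu$. This relation $R$ is tropical. We
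have $x \in \Kk^*$ if and only if some triple $(x,u,v)$ is in
$R^\omega$, and $x \in \Kk_r$ if and only if some such triple starts a
chain of length $r+1$. Now apply Theorem~\ref{theorem:iteration}.
\end{proof}

\begin{corollary}[Decision and synthesis problems]
\label{corollary:decisions}
Given a max-plus linear system and a finitely generated specification
$\Kk$, one can:
\begin{enumerate}
\item decide whether a given state belongs to $\Kk^*$;
\item decide whether $\Kk_{r+1} = \Kk_r$ for some $r$;
\item decide whether $\Kk^*$ is finitely generated, and if so compute
  generators;
\item compute a definable function $f$ such that
  $Ax \oplus Bf(x) \in \Kk^*$ for all $x \in \Kk^*$.
\end{enumerate}
\end{corollary}

Real states require no further work, and rational coefficients become
integers after a change of the time unit.

\begin{proposition}[Real states]
\label{proposition:real}
Let $A$, $B$ and $G$ be matrices over $\Zmax$. Define $\Kk^*_\Real$ like
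$\Kk^*$, but with all vectors ranging over $\Real \cup \{-\infty\}$.
Then $x \in \Kk^*_\Real$ if and only if
$\lfloor x - \phi \rfloor \in \Kk^*$ for every $\phi$ that is the
fractional part of a finite entry of~$x$. Here subtraction and rounding
act entrywise.
\end{proposition}

Finally, although the maximal controlled invariant is rational, we
cannot allow all rational semimodules as specifications.

\begin{proposition}[Limit of definability]
\label{proposition:limit}
There are a max-plus linear system of dimension $4$ and a definable
specification $\Kk$ such that $\Kk^*$ is not definable.
\end{proposition}

\section*{Appendix}

\subsection*{Proofs from Section~\ref{section:strip}}

\begin{proof}[\bf Proof of Proposition~\ref{proposition:restriction}
(Restriction)]
Translate or restrict $D$ together with~$T$. The moves do not depend on
the level, and an inner position of a subinterval is an inner position
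of $I$, so the equations are preserved. For the last claim, the
lexicographic optimum at an inner position of $C \times J$ is attained
by a tight move. That move stays in $C$, so deleting the edges that
leave $C$ does not change the optimum.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lemma:greatest} (Value functions
from subsolutions)]
The pointwise maximum of two subsolutions is a subsolution. There are
finitely many positions and the values are integers, so a greatest
subsolution $T$ exists. At each inner position $s$, the value $T(s)$
equals the minimum or maximum, according to the owner, of $w + T(s')$
over the moves from~$s$. Otherwise we could add $1$ to~$T(s)$.

Let $D(s) \in \Nat \cup \{\infty\}$ be the least number of moves within
which Min can force the play from $s$ to the boundary when both players
use only tight moves. At an inner position, $D(s)$ is the minimum or
maximum, according to the owner, of $1 + D(s')$ over the tight moves. So
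$(T,D)$ satisfies the equations, provided that $D$ is finite.

We prove finiteness by raising the potential, as in~\cite{GKK88}. Let
$X$ be the set of positions with $D = \infty$, all of which are inner.
From a position of Max in $X$, some tight move leads into~$X$. From a
position $s$ of Min in $X$, all tight moves lead into $X$, and all other
moves satisfy $w + T(s') \geq T(s)+1$. Hence adding $1$ to $T$ on $X$
gives a subsolution with the same boundary values. As $T$ is the
greatest one, $X$ is empty.
\end{proof}

\subsection*{Proofs from Section~\ref{section:computability}}

\begin{proof}[\bf Proof of Corollary~\ref{corollary:decisions} (Decision
and synthesis problems)]
By Theorem~\ref{theorem:invariant}, the first two questions are
sentences of Presburger arithmetic.

For the third, we claim that a semimodule $\Xx$ is finitely generated if
and only if there is $S \in \Nat$ with the following property. For every
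$x \in \Xx$ and every $i$ with $x_i$ finite, there is $y \in \Xx$ such
that $y \leq x$, $y_i = x_i$, and the finite entries of $y$ differ from
each other by at most~$S$. If $\Xx$ is finitely generated, then $x$ is a
maximum of generators with scalars added, and we take for $y$ one that
attains~$x_i$. Conversely, the property makes each $x \in \Xx$ a maximum
of such vectors $y$, and up to adding a scalar there are only finitely
many of them. For $\Xx = \Kk^*$, the existence of $S$ is a Presburger
sentence. If it is true, we find $S$ by search and list the vectors $y$
whose largest entry is~$0$.

In the example of Section~\ref{section:systems}, take $x = (-j,j,0)$
with $j \geq 0$, and $i = 3$. Every $y \in \Kk^*$ with $y \leq x$ and
$y_3 = 0$ has a finite entry $y_1 \leq -j$. So no $S$ exists, and that
invariant is not finitely generated.

For the fourth item, order the encodings of inputs by the sum of the
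absolute values of their entries, breaking ties lexicographically. This
is a definable well-order. Let $f(x)$ be the least input $u$ with
$Ax \oplus Bu \in \Kk^*$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{proposition:real} (Real
states)]
The map $t \mapsto \lfloor t - \phi \rfloor$ commutes with maximum and
with adding an element of $\Zmax$. Applied to the vectors $x(k)$, $u(k)$
and $v(k)$ of a real trajectory with $x(k) = Gv(k)$, it gives an integer
trajectory in~$\Kk$. This proves one implication.

For the other, each vector $\phi + \lfloor x - \phi \rfloor$ is at most
$x$, and it agrees with $x$ in the entries whose fractional part
is~$\phi$. So $x$ is the maximum of these finitely many vectors. The set
$\Kk^*_\Real$ contains $\Kk^*$, including the vector with all entries
$-\infty$, and it is closed under maximum and under adding real scalars.
Hence it contains~$x$.
\end{proof}

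\begin{proof}[\bf Proof of Proposition~\ref{proposition:limit} (Limit of
definability)]
Let one step with input $u$ send $x$ to $(u, x_1, x_3, x_4-1)$, and let
\[
  \Kk = \{x \in \Zmax^4 : x_4 \leq x_1 \text{ and } 2x_1 \leq x_2+x_3\}.
\]
This set is a definable semimodule. Start from $(a,2a,0,e)$, where
$a \geq 1$ and $e$ are integers. The second constraint says that
$x_1(k+1) \leq \lfloor x_1(k)/2 \rfloor$, so the largest admissible
choice is $x_1(k) = \lfloor a/2^k \rfloor$. The first constraint says
that $e-k \leq x_1(k)$. Hence the initial state is in $\Kk^*$ if and
only if
\[
  e \leq F(a), \qquad \text{where }
  F(a) = \min_{k \geq 0} \big(k + \lfloor a/2^k \rfloor\big).
\]
If $\Kk^*$ were definable, then $F$ would be definable, and so
eventually affine on each residue class modulo some integer. It would
then be bounded, or grow linearly along an arithmetic progression. But
$0 \leq F(a) \leq \log_2 a + 1$, and $F(2^j) = j+1$.
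\end{proof}

\end{document}
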